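\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Dt}{\frac{\dd}{\dd t}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{\langle #1\rangle_\theta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Enhanced dissipation via a radial shift]{Enhanced dissipation in circular flows on $\R^2$ via a radial shift}
\author{Claude}
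\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Coti Zelati and Dolce on enhanced dissipation by the
planar flow with angular velocity $r^q$, $q\geq1$. The energy is corrected by one bounded term,
the correlation between the solution and a radial translate of it. A single differential
inequality then yields decay in the weighted norm of the original theorem, at the sharp rate
$\nu^{q/(q+2)}$, with explicit constants and no logarithmic loss. The argument uses neither
higher-order energies, nor resolvent bounds, nor probability.
\end{abstract}

\maketitle

\section{Introduction}

Let $q\geq 1$ and $\nu>0$. A scalar $f:[0,\infty)\times\R^2\to\R$ that diffuses while being
carried by the velocity field $\boldsymbol{u}(x,y)=(x^2+y^2)^{q/2}(-y,x)$ obeys, in polar
coordinates $(r,\theta)\in[0,\infty)\times\T$,
\begin{equation}\label{eq:main}
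\begin{cases}
\partial_t f+r^q\partial_\theta f=\nu\left(\partial_{rr}+\frac1r\partial_r+\frac1{r^2}\partial_{\theta\theta}\right)f,\\
f|_{t=0}=f^{in}.
\end{cases}
\end{equation}
The angular average
\[
\av{f}(t,r)=\frac1{2\pi}\int_\T f(t,r,\theta)\,\dd\theta
\]
does not feel the flow and solves the heat equation on $\R^2$. The remainder $f-\av{f}$ is wound
into a spiral and is dissipated much sooner. Coti Zelati and Dolce \cite{CZD20} measured this
effect in the norm
\[
\|f\|_X^2=\int_0^\infty\!\!\int_\T\big(1+r^{2(q-1)}\big)|f(r,\theta)|^2\,r\,\dd\theta\,\dd r .
\]
The purpose of this note is to give an elementary proof of their theorem, in the following
slightly stronger form.

\begin{theorem}\label{th:main}
Let $q\geq1$ and $\|f^{in}\|_X<\infty$, and set
\[
\varepsilon_0=\frac1{80},\qquad C_0=2(10q+1)^{q-1}.
\]
For every $\nu\in(0,1]$, the solution of \eqref{eq:main} satisfies
\begin{equation}\label{eq:heat}
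\|\av{f(t)}\|_{L^\infty}\leq\frac{C_0}{\sqrt{\nu t}}\,\|\av{f^{in}}\|_{L^2},\qquad t>0,
\end{equation}
and
\begin{equation}\label{eq:decay}
\|f(t)-\av{f(t)}\|_X\leq C_0\exp\big(-\varepsilon_0\nu^{\frac q{q+2}}t\big)\,
\|f^{in}-\av{f^{in}}\|_X,\qquad t\geq0.
\end{equation}
\end{theorem}

In \cite[Theorem 1.1]{CZD20}, the rate $\nu^{q/(q+2)}$ in \eqref{eq:decay} is divided by
$1+\frac{2(q-1)}{q+2}|\ln\nu|$ and $\varepsilon_0$ depends on $q$, so that statement follows from
Theorem \ref{th:main}. The exponent $q/(q+2)$ is optimal, by a result of Coti Zelati and Drivas
\cite{CZDr21}.

Accelerated homogenization along closed streamlines was described in the physics literature
\cite{RY83,BBG01}, and its mathematical study was developed in \cite{CKRZ08,BCZ17}, among many
other works. We know of three approaches to circular flows. The proof in \cite{CZD20} adapts the
hypocoercivity method of \cite{Villani09,BCZ17}. It combines four energy balances and two weighted
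interpolation inequalities to show the decay of an $H^1$-type functional, and the logarithm is
lost in a further step that returns to $X$. (For shear flows, such losses can be avoided with
time-dependent coefficients \cite{WZ19,He26}.) Feng, Mazzucato and Nobili \cite{FMN23} improve the
dependence on $\nu$ by proving resolvent estimates in the manner of \cite{CZG23} and applying
Wei's Gearhart--Pr\"uss theorem \cite{Wei21}. Gardner, Liss and Mattingly \cite{GLM24} obtain the
sharp rate by reducing the question to a control problem through Girsanov's theorem. The last two
works cover more general profiles than $r^q$. In particular the rate in \eqref{eq:decay} is not
new, and our contribution is the proof.

The idea is to replace the radial derivative in the usual hypocoercive cross term by a
translation. After rescaling, transport acts on each angular mode as multiplication by $ir^q$.
Consider the operators
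\begin{equation}\label{eq:T}
T\phi(r)=w(r)\phi(r+1),\qquad S\phi(r)=\frac r{r+1}\,\phi(r+1),\qquad
w(r)=\frac r{r+1}\cdot\frac1{(r+1)^q-r^q}.
\end{equation}
The coefficient $w$ is chosen so that
\begin{equation}\label{eq:comm}
T(r^q\phi)-r^q\,T\phi=S\phi ,
\end{equation}
and the factor $r/(r+1)$ preserves vanishing at the origin. Now $S\phi-\phi$ is controlled by the
dissipation, so transport makes $\Im\scalar{T\phi}{\phi}$ decrease at the rate $\|\phi\|^2$, up to
dissipative errors. Since $T$ costs no derivative, diffusion only produces errors of the same
kind. Thus $10\|\phi\|^2+\Im\scalar{T\phi}{\phi}$ is a strict Lyapunov functional which is
equivalent to the energy itself.

Several ingredients have precedents. Correcting the $L^2$ norm by a bounded operator is the
principle of the hypocoercivity schemes of H\'erau \cite{Herau06} and Dolbeault, Mouhot and
Schmeiser \cite{DMS15}. For the Couette flow, bounded Fourier multipliers serve this purpose
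\cite{BGM17}, and there the analogue of our corrector would be the multiplier $\sin\xi$. Finite
differences enter the hypoelliptic approach of Albritton, Beekie and Novack \cite{ABN22}. We handle
the weight by conjugating with the exponential of a Lipschitz function, as in Davies
\cite{Davies87}. We have not found the corrector \eqref{eq:T} in the literature.

\subsection{Outline of the article}
Section \ref{sec:bal} reduces \eqref{eq:main} to an equation on the half-line and derives two
balances. In Section \ref{sec:hypo} we add them up and deduce Theorem \ref{th:main}. The
elementary bounds on $T$ and $S$ are proved in Appendix \ref{app:shift}.

\subsection{Notations and conventions}
Solutions of \eqref{eq:main} are understood in the sense of distributions, in the energy class
$C([0,\infty);L^2(\R^2))\cap L^2_{loc}([0,\infty);H^1(\R^2))$. The Cauchy problem is well posed in
this class by the usual energy method, because radial cut-offs commute with the transport term.

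On the half-line we use the \emph{flat} measure and write
$\scalar\phi\psi=\int_0^\infty\phi\,\overline\psi\,\dd r$, $\|\phi\|^2=\scalar\phi\phi$ and
$\phi'=\partial_r\phi$. By Hardy's inequality, $H^1_0=H^1_0(0,\infty)$ consists exactly of those
$\phi\in H^1(0,\infty)$ with $\phi/r\in L^2$, and $\|\phi/r\|\leq2\|\phi'\|$ on this space. Its
pairing with $H^{-1}$ is also denoted by $\scalar\cdot\cdot$. The $L^2$-adjoint of $T$ is
\[
T^*\phi(r+1)=w(r)\phi(r)\quad(r>0),\qquad T^*\phi=0\ \text{ on }(0,1].
\]

\section{Energy balances}\label{sec:bal}

\subsection{The equation on the half-line}
Fix an integer $k\geq1$ and let $\ff_k(t,r)=\frac1{2\pi}\int_\T f\e^{-ik\theta}\dd\theta$. Then
\[
\partial_t\ff_k+ikr^q\ff_k=\nu\Big(\partial_{rr}+\frac1r\partial_r-\frac{k^2}{r^2}\Big)\ff_k .
\]
Transport and diffusion balance at the length $h$ and the rate $\lambda$ given by
\begin{equation}\label{eq:scales}
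h=\Big(\frac\nu k\Big)^{\frac1{q+2}},\qquad
\lambda=\frac{\nu}{h^2}=kh^q=\nu^{\frac q{q+2}}k^{\frac2{q+2}} .
\end{equation}
In these units, the function $g(t,r)=\sqrt r\,\ff_k(t/\lambda,hr)$ solves
\begin{equation}\label{eq:g}
\partial_tg+ir^qg=g''-\frac{\kappa^2}{r^2}\,g,\qquad \kappa^2=k^2-\frac14\geq\frac34 .
\end{equation}
Since $|\nabla f|^2=|\partial_rf|^2+r^{-2}|\partial_\theta f|^2$ and $k\neq0$, we have
$g\in C([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H^1_0)$. The dissipation associated with
\eqref{eq:g} is
\[
D(\phi)^2=\|\phi'\|^2+\kappa^2\|\phi/r\|^2 .
\]

\subsection{Two weighted balances}
Let $\omega$ be a positive, locally Lipschitz function on $[0,\infty)$ such that, for some $N>0$,
\begin{equation}\label{eq:omega}
|\omega'|\leq\frac{\omega}{10},\qquad \omega(r)\leq N\e^{-r/10}.
\end{equation}
The second condition serves only to justify the computations, and is removed in Section
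\ref{sec:X}. Put $v=\omega g$ and $b=\omega'/\omega$, and define on $H^1_0$ the form
\[
B(v,\phi)=\scalar{v'-bv}{\phi'+b\phi}+\kappa^2\scalar{v/r}{\phi/r}.
\]
As $|b|\leq\frac1{10}$, the Cauchy--Schwarz and triangle inequalities in $L^2\times L^2$ give
\begin{equation}\label{eq:Bbound}
|B(v,\phi)|\leq\Big(D(v)+\frac{\|v\|}{10}\Big)\Big(D(\phi)+\frac{\|\phi\|}{10}\Big).
\end{equation}

\begin{proposition}\label{pr:bal}
The functions $\|v\|^2$ and $\scalar{Tv}v$ are locally absolutely continuous on $[0,\infty)$, and
for almost every $t$,
\begin{align}
&\frac12\Dt\|v\|^2+D(v)^2=\|bv\|^2,\label{eq:bal1}\\
&\Dt\Im\scalar{Tv}v+\Re\scalar{Sv}v=\Im\big[B(v,Tv)-B(v,T^*v)\big].\label{eq:bal2}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:omega}, $v\in L^2_{loc}([0,\infty);H^1_0)$, and both $v$ and $r^qv$ belong to
$C([0,\infty);L^2)$. Testing \eqref{eq:g} with $\omega\phi$, and using $\omega g'=v'-bv$, we find
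\begin{equation}\label{eq:weak}
\scalar{\partial_tv}\phi=-i\scalar{r^qv}\phi-B(v,\phi),
\end{equation}
first for $\phi\in C_c^\infty(0,\infty)$ and then, by density, for $\phi\in H^1_0$. Hence
$\partial_tv\in L^2_{loc}([0,\infty);H^{-1})$. The operators $T$ and $T^*$ are bounded on $H^1_0$ by
Lemma \ref{lem:shift}, so $Tv$ has the same regularity. For functions in $L^2_tH^1_0$ with time
derivative in $L^2_tH^{-1}$, the scalar product is absolutely continuous and obeys the product
rule (polarize \cite[Chapter III, Lemma 1.2]{Temam}).

Taking $\phi=v$ and the real part in \eqref{eq:weak} gives \eqref{eq:bal1}. Taking $\phi=T^*v$ and
$\phi=Tv$ gives
\[
\Dt\scalar{Tv}v=\scalar{\partial_tv}{T^*v}+\overline{\scalar{\partial_tv}{Tv}}
=-i\scalar{T(r^qv)-r^qTv}{v}-B(v,T^*v)-\overline{B(v,Tv)} .
\]
In view of \eqref{eq:comm}, the imaginary part of this identity is \eqref{eq:bal2}.
\end{proof}

\section{Hypocoercivity in $L^2$}\label{sec:hypo}

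\subsection{The corrected energy}
All the decay comes from the next statement, whose constants do not depend on $q$, $k$, $\nu$ or $N$.

\begin{theorem}\label{th:Phi}
Let $\omega$ satisfy \eqref{eq:omega} and let $v=\omega g$. The functional
\[
\Phi=10\|v\|^2+\Im\scalar{Tv}v
\]
satisfies $9\|v\|^2\leq\Phi\leq11\|v\|^2$ and, for almost every $t$,
\begin{equation}\label{eq:Phi}
\Dt\Phi+\frac1{40}\Phi\leq0 .
\end{equation}
\end{theorem}

\begin{proof}
Write $E=\|v\|$ and $D=D(v)$. The bounds on $\Phi$ follow from $\|Tv\|\leq E$. By Lemma
\ref{lem:shift} and \eqref{eq:Bbound},
\[
\Re\scalar{Sv}v\geq E^2-2DE,\qquad
|B(v,Tv)|+|B(v,T^*v)|\leq2(D+0.1E)(D+1.1E).
\]
We insert these in \eqref{eq:bal2} and use $4.4DE\leq0.28E^2+18D^2$ to obtain
\[
\Dt\Im\scalar{Tv}v\leq-0.78E^2+4.4DE+2D^2\leq-0.5E^2+20D^2 .
\]
On the other hand, \eqref{eq:bal1} gives
\[
\Dt\big(10E^2\big)\leq0.2E^2-20D^2 .
\]
The sum of the last two inequalities is $\Dt\Phi\leq-0.3E^2$, and $0.3E^2\geq\frac{11}{40}E^2\geq\frac1{40}\Phi$.
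\end{proof}

\subsection{Decay in the $X$-norm}\label{sec:X}
In the original variables, Theorem \ref{th:Phi} gives decay in every weighted space whose weight
varies slowly on the scale $h$.

\begin{proposition}\label{pr:mode}
Let $q\geq1$, $\nu>0$, $k\geq1$, and let $h,\lambda$ be as in \eqref{eq:scales}. If $\Omega$ is a
positive, locally Lipschitz function on $[0,\infty)$ with $|\Omega'|\leq\Omega/(10h)$, then for all
$t\geq0$,
\begin{equation}\label{eq:mode}
\int_0^\infty\Omega^2|\ff_k(t)|^2\,r\,\dd r\leq
\frac{11}9\,\e^{-\lambda t/40}\int_0^\infty\Omega^2|\ff_k(0)|^2\,r\,\dd r .
\end{equation}
\end{proposition}

\begin{proof}
The weights $\omega_N(r)=\min\{\Omega(hr),N\e^{-r/10}\}$ satisfy \eqref{eq:omega}. Integrating
\eqref{eq:Phi} up to time $\lambda t$, we get
\[
9\|\omega_Ng(\lambda t)\|^2\leq11\,\e^{-\lambda t/40}\|\omega_Ng(0)\|^2 .
\]
Let $N\to\infty$ by monotone convergence, and change variables from $r$ to $hr$.
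\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $\Omega(r)=(10q+r)^{q-1}$, so that $|\Omega'|\leq\Omega/10$ and
\begin{equation}\label{eq:equiv}
\tfrac12\big(1+r^{2(q-1)}\big)\leq\Omega(r)^2\leq(10q+1)^{2(q-1)}\big(1+r^{2(q-1)}\big).
\end{equation}
Since $\nu\leq1\leq k$, we have $h\leq1$ and $\lambda\geq\nu^{q/(q+2)}$. Thus \eqref{eq:mode} holds
for every $k\geq1$ with $\nu^{q/(q+2)}$ in place of $\lambda$. The negative modes are the complex
conjugates of the positive ones. Summing over $k\neq0$, Parseval's identity and \eqref{eq:equiv}
yield
\[
\|f(t)-\av{f(t)}\|_X^2\leq\frac{22}9(10q+1)^{2(q-1)}
\exp\Big(-\frac{\nu^{\frac q{q+2}}t}{40}\Big)\|f^{in}-\av{f^{in}}\|_X^2 ,
\]
which implies \eqref{eq:decay}.

Finally, $\av{f(t)}$ is the convolution of $\av{f^{in}}$ with the heat kernel
$(4\pi\nu t)^{-1}\e^{-r^2/(4\nu t)}$, whose norm in $L^2(\R^2)$ is $(8\pi\nu t)^{-1/2}$. The
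Cauchy--Schwarz inequality gives \eqref{eq:heat}.
\end{proof}

\begin{remark}[Other weights]
The power $q-1$ in the $X$-norm plays no role in the argument. Proposition \ref{pr:mode} applies
equally to $\Omega=1$, which gives the unweighted estimate for every $\nu>0$, and to the
exponential weight $\Omega(r)=\e^{r/(10h)}$.
\end{remark}

\appendix

\section{Elementary bounds on the shift}\label{app:shift}

The lemma below concerns only the operators \eqref{eq:T} and does not involve the evolution.

\begin{lemma}\label{lem:shift}
Let $q\geq1$, $\kappa^2\geq\frac34$ and $\phi\in H^1_0$. For $A=T$ and for $A=T^*$, we have
$A\phi\in H^1_0$ and
\begin{equation}\label{eq:Abound}
\|A\phi\|\leq\|\phi\|,\qquad D(A\phi)\leq D(\phi)+\|\phi\| .
\end{equation}
Moreover,
\begin{equation}\label{eq:Sbound}
\|S\phi-\phi\|\leq2D(\phi).
\end{equation}
\end{lemma}

\begin{proof}
Let $G(r)=(r+1)^q-r^q$. From $r^q\leq r(r+1)^{q-1}$ we get $G\geq(r+1)^{q-1}\geq1$, and therefore
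$0\leq G'\leq q(r+1)^{q-1}\leq qG$. In the expression
\[
w'=\frac1{(r+1)^2G}-\frac{rG'}{(r+1)G^2},
\]
both fractions lie in $[0,1]$, the second because it is at most $qr/(r+1)^q$ and
$(r+1)^q\geq1+qr$. Hence
\[
0\leq w\leq\frac r{r+1},\qquad|w'|\leq1 .
\]
The first bound in \eqref{eq:Abound} follows, and $A\phi\in H^1_0$ because $w(0)=0$. For $r>0$,
\begin{align*}
|(T\phi)'(r)|&\leq|\phi'(r+1)|+|\phi(r+1)|, &
\frac{|T\phi(r)|}r&\leq\frac{|\phi(r+1)|}{r+1},\\
|(T^*\phi)'(r+1)|&\leq|\phi'(r)|+|\phi(r)|, &
\frac{|T^*\phi(r+1)|}{r+1}&\leq\frac{|\phi(r)|}r .
\end{align*}
The triangle inequality in $L^2\times L^2$ now gives the second bound in \eqref{eq:Abound}. Lastly,
\[
S\phi(r)-\phi(r)=\int_0^1\phi'(r+s)\,\dd s-\frac{\phi(r+1)}{r+1},
\]
so that $\|S\phi-\phi\|\leq\|\phi'\|+\|\phi/r\|\leq(1+\kappa^{-2})^{1/2}D(\phi)\leq2D(\phi)$.
\end{proof}

\end{document}
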